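\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scr}{\mathrm{sc}}
\newcommand{\ejrpe}{\ensuremath{\mathrm{EJR}_{\eps}{+}}}
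\newcommand{\jre}{\ensuremath{\mathrm{JR}_{\eps}}}

\title{A Short Proof of Proportionality from Sampled Approvals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a committee is proportional for a random sample of voters.
How large must the sample be before it is also proportional for the electorate?

Kehne (2026) proved that $\tilde O(k^4\log\frac m\delta)$ approval ballots suffice to choose $k$ of $m$ candidates so that the axiom EJR+ holds with probability $1-\delta$, using a multi-stage local search.
We prove this theorem, for every choice of quota, with one Chernoff bound and one union bound.
The rule is the standard greedy rule, run once on the sample.
It is deterministic, takes polynomial time, and needs none of the $\log k$ factors hidden in the original bound.

A second, independent short argument shows that a randomized rule needs only $O(k^3\log k\log\frac m\delta)$ ballots.
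For small $\delta$ this is optimal up to the factor $\log k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We ask how many randomly drawn voters must be consulted in order to elect a committee that represents all voters proportionally.
The question matters wherever ballots are expensive to collect, as in polls and citizens' assemblies.

\citet{kehne26} posed it for approval ballots and the justified representation (JR) family of axioms.
His analyses of standard voting rules give $\tilde O(k^5)$ samples or more, and his main theorem lowers this to $\tilde O(k^4)$.
The rule behind that theorem first optimizes the proportional approval voting (PAV) score coarsely over all committees.
It then performs about $\log\log k$ rounds of multi-candidate exchanges, each round with its own exchange size, tolerance and fresh samples, and it is analyzed by induction on the rounds.
We know of no other proof.

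These stages can all be dropped.
A violation of proportionality is witnessed by a group of voters, and the groups that are hardest to detect make up only about a $1/k$ share of the electorate.
Their sample frequencies therefore have $k$ times less variance than Hoeffding's inequality allows for.
This factor of $k$ pays for a union bound over all committees.

\subsection{Our Contributions}

Our main contribution is a short proof of the following theorem.
Here \ejrpe{} is the axiom EJR+ with quota $\frac1{k+1}+\eps$, and ordinary EJR+ is the case $\eps=\frac1{k(k+1)}$.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
For every $\eps>0$, a deterministic polynomial-time rule satisfies \ejrpe{} with probability $1-\delta$ from $O(\eps^{-2}\log\frac m\delta)$ samples.
In particular, the sample complexity of EJR+ is $O(k^4\log\frac m\delta)$.
\end{theorem}

The bound in \citet[Theorems 1.1 and 4.3]{kehne26} is $O(\eps^{-2}\log^9k\,\log\log k\,\log\frac m\delta)$.
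We thus obtain the same guarantee over the whole range of parameters, by a simpler rule and with fewer samples.
The complete proof is in Section~\ref{sec:greedy}, and its only external ingredient is the Chernoff bound.

Section~\ref{sec:random} is a supplement and is not needed for that proof.
Kehne leaves open whether the true exponent of $k$ is $3$, $4$, or something in between.
We answer this for rules that may randomize.

\begin{theorem}[Informal statement of Theorem~\ref{thm:random} and Proposition~\ref{prop:lower}]
A randomized rule satisfies EJR+ with probability $1-\delta$ from $O(k^3\log k\log\frac m\delta)$ samples.
If $2\le k<m$ and $\delta\le m^{-3}$, then every rule needs $\Omega(k^3\log\frac m\delta)$ samples, even for JR.
\end{theorem}

\subsection{Related Work}

\subsubsection*{Proportional Committee Rules}
JR is due to \citet{aziz17} and EJR+ to \citet{brill23}.
We use the greedy justified candidate rule (GJCR) of \citet{sanchez17} and \citet{brill23}.
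Lemma~\ref{lem:greedy} is the charging argument of \citet{brill23} with a general quota; see \citet{casey25} for the Droop quota.
Lemma~\ref{lem:swap} is the PAV exchange argument of \citet{aziz17,aziz18}, which \citet{kehne26} also uses.
Neither lemma is new, and we prove both in full.

\subsubsection*{Sampling in Social Choice}
The closest work is \citet{kehne26}, whose model we adopt.
That paper analyzes GJCR at the same quota as ours, but with fresh samples at each step and Hoeffding's inequality, and obtains $\tilde O(k\eps^{-2})$.
It also exploits small variance, for the special elections in which some committee covers nearly all voters.
Earlier, \citet{chen19} transferred proportionality from a sample to the population in clustering, by a bound that is uniform over all solutions.
Relative-error bounds and the counting of short hypotheses are standard in learning theory \citep{blumer87,haussler92}.
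Our observation in Section~\ref{sec:greedy} is that, for EJR+, the gain from the first cancels the cost of the second in every election and at every quota.

\subsubsection*{Stability and Generalization}
The rule of Section~\ref{sec:random} is the exponential mechanism \citep{mcsherry07} for the PAV score.
\citet{kehne25} introduced a rule of this kind, \textsc{Softmax-PAV}, and studied its stability and privacy.
That private algorithms generalize from samples was shown by \citet{dwork15}, and we borrow from \citet{jung20} the idea of considering the distribution of the sample conditioned on the output.
What we add is to apply the exchange argument to that conditional distribution, after which Jensen's inequality takes the place of concentration.

\section{Preliminaries}\label{sec:prelims}

\subsection{Election Model}

There is a set $\cC$ of $m$ candidates, and a \emph{committee} is a subset of size $k$, where $1\le k\le m$.
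A \emph{ballot} is a set $A\subseteq\cC$ of approved candidates, and a \emph{profile} is a probability distribution over ballots.
A rule receives independent samples $\cA=(A_1,\dots,A_t)$ from an unknown profile $\cP$ and returns a committee.
It \emph{$(t,\delta)$-satisfies} an axiom if, for every $\cP$, its output satisfies the axiom for $\cP$ with probability at least $1-\delta$.
We write $\hP$ for the empirical profile, which gives weight $1/t$ to each sample.
Throughout, $0<\delta<1$.

\subsection{Proportionality Axioms}

For $S\subseteq\cC$, $c\notin S$ and $\ell\in[k]$, let
\[
  G(S,c,\ell)=\{A\subseteq\cC:\ c\in A,\ |A\cap S|<\ell\}
\]
be the set of ballots that approve $c$ and fewer than $\ell$ members of $S$.

\begin{definition}[\ejrpe]
A set $S\subseteq\cC$ of any size \emph{meets quota $\rho$} for a profile $\cQ$ if
\[
  \cQ\bigl(G(S,c,\ell)\bigr)<\ell\rho\qquad\text{for all $c\notin S$ and $\ell\in[k]$.}
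\]
A committee satisfies \ejrpe{} if it meets quota $\frac1{k+1}+\eps$.
It satisfies \jre{} if the same inequalities hold for $\ell=1$.
\end{definition}

The axioms EJR+ and JR are the case $\eps=\frac1{k(k+1)}$, where the quota is $1/k$.
\emph{Droop} EJR+ requires \ejrpe{} for every $\eps>0$.

\begin{observation}\label{obs:mono}
If $S\subseteq S'$ and $c\notin S'$, then $G(S',c,\ell)\subseteq G(S,c,\ell)$.
Hence adding candidates to a set never creates a violation.
\end{observation}

\subsection{Concentration}

\begin{fact}[Chernoff bound; {\citealp[Theorem 4.5]{mitzenmacher05}}]\label{fact:chernoff}
If $X\sim\mathrm{Bin}(t,p)$ and $0<\theta<1$, then $\Pr[X\le(1-\theta)tp]\le\exp(-\theta^2tp/2)$.
\end{fact}

\section{An \texorpdfstring{$O(k^4)$}{O(k\^{}4)}-Sample Greedy Rule}\label{sec:greedy}

The rule repairs violations in the sample, starting with the largest $\ell$.
Candidates are always chosen in a fixed order, so it is deterministic.
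It runs in time $O(kmt)$.

\begin{algorithm}[ht]
\caption{GJCR on a single sample}\label{alg:greedy}
\KwIn{Candidates $\cC$, size $k$, tolerance $\eps$, sampled ballots $A_1,\dots,A_t$}
$\rho\gets\frac1{k+1}+\frac\eps2$ and $S\gets\emptyset$\;
\For{$\ell=k,k-1,\dots,1$}{
  \While{some $c\notin S$ has $\hP(G(S,c,\ell))\ge\ell\rho$}{
    $S\gets S\cup\{c\}$\;
  }
}
\Return a committee containing $S$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\eps>0$, Algorithm~\ref{alg:greedy} $(t,\delta)$-satisfies \ejrpe{} whenever $t\ge48\,\eps^{-2}\ln\frac m\delta$.
\end{theorem}

We need one property of the greedy rule.
Since $1/\rho<k+1$, it also shows that the last line of the algorithm can be carried out.

\begin{lemma}\label{lem:greedy}
The final set $S$ meets quota $\rho$ for $\hP$, and $|S|\le1/\rho$.
\end{lemma}

\begin{proof}
When the loop for level $\ell$ ends there is no violation at that level, and by Observation~\ref{obs:mono} none appears later.

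For the size bound, whenever $c$ is added at level $\ell$, charge $1/\ell$ to each sampled voter whose ballot lies in $G(S,c,\ell)$.
Each addition collects at least $t\rho$.
Now take a voter with ballot $A$ whose last charge is at level $\ell$.
Each of her charges raises $|A\cap S|$ by one, and $|A\cap S|\le\ell$ just after the last, so she is charged at most $\ell$ times.
Levels only decrease, so each charge is at most $1/\ell$.
Every voter thus pays at most $1$, and $|S|\cdot t\rho\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quota to be met is $\frac1{k+1}+\eps=\rho+\frac\eps2$.
We may assume $\rho\le1$, as otherwise every committee meets it.
By Lemma~\ref{lem:greedy} and Observation~\ref{obs:mono}, it suffices to show that with probability at least $1-\delta$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
  \text{every set $S$ with $|S|\le1/\rho$ that meets quota $\rho$ for $\hP$}\\
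  \text{also meets quota $\rho+\tfrac\eps2$ for $\cP$.}
\end{gathered}
\end{equation}
If this fails, then for some triple $(S,c,\ell)$ with $|S|\le1/\rho$, the set $G=G(S,c,\ell)$ has $\cP(G)\ge\ell(\rho+\frac\eps2)$ but $\hP(G)<\ell\rho$.

Fix a triple with $\cP(G)\ge\ell(\rho+\frac\eps2)$, and let $\theta=\frac{\eps}{2\rho+\eps}$, so that $\ell\rho\le(1-\theta)\cP(G)$.
Fact~\ref{fact:chernoff}, together with $\cP(G)\ge\rho+\frac\eps2$ and $\eps\le2\rho$, gives
\[
  \Pr\bigl[\hP(G)<\ell\rho\bigr]
  \le\exp\Bigl(-\frac{\theta^2\,t\,\cP(G)}{2}\Bigr)
  \le\exp\Bigl(-\frac{t\eps^2}{4(2\rho+\eps)}\Bigr)
  \le\exp\Bigl(-\frac{t\eps^2}{16\rho}\Bigr)
  \le\Bigl(\frac\delta m\Bigr)^{3/\rho}.
\]

There are at most $m^2$ pairs $(c,\ell)$.
Given $c$, the set $S$ can be written in $\lfloor1/\rho\rfloor$ slots, each blank or holding one of the other $m-1$ candidates.
So there are at most $m^{2+1/\rho}\le m^{3/\rho}$ triples.
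By the union bound, \eqref{eq:transfer} fails with probability at most $\delta^{3/\rho}\le\delta$.
\end{proof}

For ordinary EJR+ we have $\rho<1/k$, so \eqref{eq:transfer} applies to every committee and the choice of rule hardly matters.

\begin{corollary}\label{cor:anyrule}
Let $t\ge48\,k^2(k+1)^2\ln\frac m\delta$.
With probability at least $1-\delta$, every committee that satisfies Droop EJR+ for the sample satisfies EJR+ for the population.
\end{corollary}

For example, PAV winners satisfy Droop EJR+ (see Lemma~\ref{lem:swap}), so simply running PAV on the sample also needs only $O(k^4\log\frac m\delta)$ ballots.

\section{Beyond \texorpdfstring{$k^4$}{k\^{}4}: Randomized Rules}\label{sec:random}

We now let the rule use its own randomness, and include this randomness in the failure probability $\delta$.
In this section $q=\frac1{k+1}$.

\subsection{An \texorpdfstring{$\tilde O(k^3)$}{O(k\^{}3)}-Sample Rule}

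Let $H_j=\sum_{i=1}^j1/i$ and $u(A,S)=H_{|A\cap S|}$.
The \emph{PAV score} of $S$ for a profile $\cQ$ is $\scr_\cQ(S)=\E_{A\sim\cQ}[u(A,S)]$.

\begin{algorithm}[ht]
\caption{The exponential mechanism for PAV}\label{alg:random}
\KwIn{Candidates $\cC$, size $k$, tolerance $\eps$, sampled ballots $\cA=(A_1,\dots,A_t)$}
$\eta\gets\frac1{2H_k}\ln\frac{q+\eps}{q+\eps/2}$\;
\Return each committee $W$ with probability $\pi_\cA(W)\propto\exp\bigl(\eta\sum_{i=1}^tu(A_i,W)\bigr)$\;
\end{algorithm}

\begin{theorem}\label{thm:random}
For every $\eps>0$, Algorithm~\ref{alg:random} $(t,\delta)$-satisfies \ejrpe{} whenever
\[
  t\ge8H_k\,(q+\eps)\,\eps^{-2}\ln\frac{km}\delta .
\]
For EJR+ this bound is $8H_k\,k(k+1)^2\ln\frac{km}\delta$.
\end{theorem}

We show that every bad committee has a neighbor that is far more likely to be returned.
Two committees are \emph{neighbors} if they differ by exchanging one candidate.

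\begin{lemma}\label{lem:swap}
Let $\gamma>0$.
If a committee $W$ does not meet quota $q+\gamma$ for $\cQ$, then it has a neighbor $W'$ with $\scr_\cQ(W')\ge\scr_\cQ(W)+\gamma$.
\end{lemma}

\begin{proof}
Choose $c\notin W$ and $\ell$ with $\cQ(G(W,c,\ell))\ge\ell(q+\gamma)$, and let $T=W\cup\{c\}$.
Passing from $W$ to $T$, each ballot in $G(W,c,\ell)$ gains at least $1/\ell$ and no ballot loses, so the score rises by at least $q+\gamma$.
Deleting $d$ from $T$ costs a ballot $A$ exactly $1/|A\cap T|$ if $d\in A$, and nothing otherwise.
These costs sum to at most $1$ over the $k+1$ choices of $d$, so some deletion lowers the score by at most $q$.
Take $W'=T\setminus\{d\}$ for this $d$.
It differs from $W$ because its score is higher.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $p(W)=\E[\pi_\cA(W)]>0$ be the overall probability that the output is $W$.
Let $\cQ_W$ be the distribution of $A_1$ conditioned on the output being $W$.
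By symmetry, every $A_i$ has this conditional distribution.

Changing $A_1$ changes each weight $\exp(\eta\sum_iu(A_i,W))$, and hence also their sum, by a factor of at most $e^{\eta H_k}$.
So it changes $\pi_\cA(W)$ by a factor of at most $e^{2\eta H_k}$.
By Bayes' rule, for every ballot $A$ with $\cP(A)>0$,
\[
  \cQ_W(A)=\cP(A)\,\frac{\E[\pi_\cA(W)\mid A_1=A]}{p(W)}
  \ \ge\ e^{-2\eta H_k}\,\cP(A)=\frac{q+\eps/2}{q+\eps}\,\cP(A).
\]

Call $W$ \emph{bad} if it does not meet quota $q+\eps$ for $\cP$.
By the last inequality, a bad $W$ does not meet quota $q+\eps/2$ for $\cQ_W$.
Lemma~\ref{lem:swap} then gives a neighbor $W'$ whose score for $\cQ_W$ is higher by at least $\eps/2$.
Put $D=\sum_i\bigl(u(A_i,W')-u(A_i,W)\bigr)$.
Then $\E[D\mid\text{output }W]\ge t\eps/2$ and $\pi_\cA(W')=\pi_\cA(W)e^{\eta D}$, so by Jensen's inequality
\[
  p(W')=\E\bigl[\pi_\cA(W)\,e^{\eta D}\bigr]
  =p(W)\,\E\bigl[e^{\eta D}\mid\text{output }W\bigr]
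  \ \ge\ p(W)\,e^{\eta t\eps/2}.
\]
Each committee has at most $km$ neighbors, so it serves as $W'$ for at most $km$ bad committees.
Therefore
\[
  \sum_{W\text{ bad}}p(W)\le km\,e^{-\eta t\eps/2}.
\]
Finally, $\ln x\ge1-1/x$ gives $\eta\ge\frac{\eps}{4H_k(q+\eps)}$, so the right-hand side is at most $\delta$.
\end{proof}

For \jre{} the factor $H_k$ can be dropped.
Use $u(A,S)=\min\{1,|A\cap S|\}$, and replace $H_k$ by $1$ in the algorithm and its analysis.
Lemma~\ref{lem:swap} still holds for violations with $\ell=1$: each ballot in $G(W,c,1)$ gains $1$, and deleting $d$ costs a ballot $A$ one unit if $A\cap T=\{d\}$ and nothing otherwise.

\subsection{A Lower Bound}

The bound $\Omega(k^3)$ and the profiles below are due to \citet[Section 5.1]{kehne26}.
We include a direct proof that covers randomized rules and makes the dependence on $\delta$ explicit.

\begin{proposition}\label{prop:lower}
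Let $2\le k<m$ and $0<\eps\le q$.
If a possibly randomized rule $(t,\delta)$-satisfies \jre{}, then $t\ge\frac{q}{2\eps^2}\ln\frac{q^2}{\delta}$.
\end{proposition}

\begin{proof}
Fix candidates $1,\dots,k+1$, and let $\cU$ be uniform on the ballots $\{1\},\dots,\{k+1\}$.
Every committee omits one of these candidates.
So on samples from $\cU$, the rule omits some particular $i\in[k+1]$ with probability at least $q$.
Let $f(\cA)\in[0,1]$ be the probability that it omits $i$ on input $\cA$.

Let $\cP$ give weight $q+\eps$ to $\{i\}$, and weight $q-\eps/k$ to each of the other $k$ singletons.
Omitting $i$ violates \jre{} for $\cP$, so $\E_{\cP^t}[f^2]\le\E_{\cP^t}[f]\le\delta$.
By Cauchy--Schwarz,
\[
  q^2\le\bigl(\E_{\cU^t}[f]\bigr)^2
  \le\delta\Biggl(\sum_{j=1}^{k+1}\frac{q^2}{\cP(\{j\})}\Biggr)^{t}
  =\delta\Bigl(1+\frac{\eps^2}{q+\eps}+\frac{\eps^2}{kq-\eps}\Bigr)^{t}
  \le\delta\,e^{2t\eps^2/q}.\qedhere
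\]
\end{proof}

If $2\le k<m$ and $\delta\le m^{-3}$, then $\ln\frac{q^2}\delta$ and $\ln\frac{km}\delta$ are both $\Theta(\log\frac m\delta)$.
In this range, the sample complexity of JR for randomized rules is therefore $\Theta(k^3\log\frac m\delta)$, and that of EJR+ exceeds it by at most a factor $O(\log k)$.

\section{Conclusion}

The $k^4$ bound for EJR+ needs no special rule.
It follows from the greedy rule and a union bound, once sampling error is measured relative to the quota.
Randomization avoids the union bound over committees and saves nearly another factor of $k$.

Algorithm~\ref{alg:random} is defined by a sum over all committees, and we do not give an efficient implementation.
We leave open whether a deterministic rule, or a polynomial-time one, can satisfy EJR+ from $\tilde O(k^3\log\frac m\delta)$ samples, and whether the factor $H_k$ in Theorem~\ref{thm:random} is necessary.

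\end{document}
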